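\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\point}[1]{\vspace{0.5cm}{\bf #1.}}

\begin{document}

\begin{center}
{\bf\Large Transverse Spin Distribution of the Nucleon\\[2mm]
beyond the Leading Order in $1/N_c$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
\noindent
The transverse spin distribution $h_1(x)$ of the large $N_c$ nucleon obeys an
enhanced Soffer inequality, so far known only in the leading order. We find
the positivity constraints on $h_1$ to all orders in $1/N_c$. One of them,
$2|2h_1^u-h_1^d|\le 2(q^u+g_1^u)-(q^d+g_1^d)$, is exact for any $N_c$ and
strengthens the Soffer bound already at $N_c=3$. Another one comes from the
rotational excitations of the nucleon and ties the subleading distribution
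$h_1^u+h_1^d$ to chiral-even distributions. An explicit construction shows
that our set of constraints is complete. In the chiral quark-soliton model
the discrete level saturates the exact bound to all orders in $1/N_c$.
\end{abstract}

\newpage

{\bf 1.}
Of the three twist-two quark distributions $q(x)$, $g_1(x)$ and $h_1(x)$, the
transverse spin distribution $h_1(x)$ \cite{RS,AM,JJ} remains the least
known. The main general information about it is the Soffer inequality
\cite{Soffer}, valid for each flavour $f$,
\begin{equation}
|h_1^f|\le q_+^f\,,\qquad q_+^f\equiv\tfrac12\,(q^f+g_1^f)\,.
\label{soffer}
\end{equation}
It plays an important role in extractions of $h_1$ from the data \cite{DFP}.

Pobylitsa and Polyakov \cite{PP96} calculated $h_1$ in the chiral
quark-soliton model \cite{DPP,DPPPW} in the leading order in $1/N_c$. They
found $h_1^u=-h_1^d$, verified (\ref{soffer}) for a large ultraviolet cutoff,
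and left the $1/N_c$ corrections open. The Dirac continuum and the rotational
corrections were later evaluated numerically in the same model \cite{WK,S01},
and the $N_c$ counting has been extended to generalized distributions
\cite{KW}. For $x\sim1/N_c$ this counting reads
\begin{equation}
q^{u+d},\ g_1^{u-d},\ h_1^{u-d}=O(N_c^2)\,,\qquad
q^{u-d},\ g_1^{u+d},\ h_1^{u+d}=O(N_c)\,,
\label{counting}
\end{equation}
where the superscripts denote linear combinations of flavours in the proton.

In ref.~\cite{PP00} it was shown, independently of any model, that in the
leading order
\begin{equation}
2|h_1^{u-d}|\le\tfrac13\,q^{u+d}+g_1^{u-d}\,,\qquad
g_1^{u-d}\le\tfrac13\,q^{u+d}\,.
\label{PP}
\end{equation}
To our knowledge these are the strongest large $N_c$ bounds available, and
they are still used to test calculations \cite{Inst}. Their $1/N_c$
corrections have not been determined, although they must be large: with
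fitted distributions the ratio $|g_1^{u-d}|/q^{u+d}$ reaches about $0.6$
\cite{PP00,P02}.

In this paper we solve the positivity problem to all orders in $1/N_c$. We
first derive bounds (\ref{exact}) which hold at every $N_c$ and imply both
(\ref{soffer}) and (\ref{PP}). This step extends to the chiral-odd sector the
isospin argument that Nachtmann \cite{Nachtmann} applied to unpolarized
structure functions (see also \cite{Callan}, and \cite{Gourdin} for
longitudinal polarization). We then show that the baryons with higher spin
impose one more condition, eq.~(\ref{main}), which restricts the isoscalar
distribution $h_1^{u+d}$. Finally we prove that there are no further
conditions at a given $x$.

\point{2}
We assume exact isospin symmetry and odd $N_c$. Let $\chi_\alpha$ be the good
light-cone components of the quark field in the light-cone gauge. The index
$\alpha$ combines helicity and flavour, on which the Pauli matrices
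$\sigma^i$ and $\tau^a$ act. The third axis is longitudinal. For baryons
$B,B'$ with the same $P^+$ and with zero transverse momentum we define
\begin{equation}
\bra{B'}O[\Gamma]\ket{B}={\cal N}\sum_X
\delta\Bigl(1-x-\frac{P_X^+}{P^+}\Bigr)\,
\bra{B'}\chi^\dagger(0)\ket{X}\,\Gamma\,\bra{X}\chi(0)\ket{B}\,,
\label{O}
\end{equation}
with a positive normalization constant ${\cal N}$ and a sum over colours. For
nucleon states the standard definitions \cite{JJ} and the Wigner--Eckart
theorem give
\begin{align}
O[1]&=q^{u+d}, & O[\sigma^3]&=g_1^{u+d}\sigma_N^3, &
O[\sigma^{1,2}]&=h_1^{u+d}\sigma_N^{1,2},\nonumber\\
O[\tau^a]&=q^{u-d}\tau_N^a, &
O[\sigma^3\tau^a]&=g_1^{u-d}\sigma_N^3\tau_N^a, &
O[\sigma^{1,2}\tau^a]&=h_1^{u-d}\sigma_N^{1,2}\tau_N^a,
\label{ON}
\end{align}
where $\sigma_N$ and $\tau_N$ are the Pauli matrices of the nucleon.

It is convenient to use the field $\tilde\chi=\sigma^2\tau^2\chi$, which
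transforms like a state with spin and isospin $1/2$. We introduce the density
matrix
\begin{equation}
\rho_{\alpha'B',\alpha B}=2{\cal N}\sum_X
\delta\Bigl(1-x-\frac{P_X^+}{P^+}\Bigr)\,
\bra{X}\tilde\chi_{\alpha'}(0)\ket{B'}^*\,
\bra{X}\tilde\chi_\alpha(0)\ket{B}\,.
\label{gram}
\end{equation}
Since $\sigma^2(\sigma^i)^T\sigma^2=-\sigma^i$, it equals
\begin{equation}
\rho=\tfrac12\Bigl(O[1]-\sigma^iO[\sigma^i]-\tau^aO[\tau^a]
+\sigma^i\tau^aO[\sigma^i\tau^a]\Bigr)\,.
\label{rho}
\end{equation}
The matrix $\rho$ commutes with ${\bf T}+\boldsymbol\tau/2$, where ${\bf T}$
is the isospin of the baryon. We denote this total isospin by $\ell$. It is
the isospin of the spectator state $X$.

Being a matrix of scalar products, $\rho$ is nonnegative. The Soffer
inequality rests on the same property, and our results have the same status
in QCD \cite{GJJ}. They hold in the parton model, and for renormalized
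distributions if the scheme respects positivity. In the $\overline{\rm MS}$
scheme this is not automatic \cite{CRS}.

\point{3}
Let us first keep only the nucleon states, at arbitrary $N_c$. For any
flavour combination $f$ put
\begin{equation}
{\cal M}^f=q^f-g_1^f\,\sigma^3\sigma_N^3
-h_1^f\,(\sigma^1\sigma_N^1+\sigma^2\sigma_N^2)\,.
\end{equation}
From (\ref{ON}) and (\ref{rho}) the nucleon block of $\rho$ is
$\frac12({\cal M}^{u+d}-\tau^a\tau_N^a{\cal M}^{u-d})$. The operator
$\tau^a\tau_N^a$ equals $-3$ for $\ell=0$ and $+1$ for $\ell=1$. Therefore
\begin{equation}
\rho_N\big|_{\ell=0}={\cal M}^{2u-d}\,,\qquad
\rho_N\big|_{\ell=1}={\cal M}^{d}\,.
\label{blocks}
\end{equation}

Let $e_0$ be the singlet state of the two spins, and let
$e_\mu=\sigma^\mu e_0$ with $\mu=0,1,2,3$ and $\sigma^0=1$. The product
$\sigma^k\sigma_N^k$ (no sum) equals $-1$ on $e_0$ and $e_k$, and $+1$ on the
other two vectors. Hence ${\cal M}^fe_\mu=\lambda^f_\mu e_\mu$ with
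\begin{equation}
\lambda_0^f=q^f+g_1^f+2h_1^f\,,\quad
\lambda_1^f=\lambda_2^f=q^f-g_1^f\,,\quad
\lambda_3^f=q^f+g_1^f-2h_1^f\,.
\end{equation}
We see that the nucleon block is nonnegative if and only if
\begin{equation}
p_\mu\equiv\lambda_\mu^{2u-d}\ge0\,,\qquad
d_\mu\equiv\lambda_\mu^{d}\ge0\,.
\label{pd}
\end{equation}
The conditions $d_\mu\ge0$ are the usual bounds for the $d$ quark. The
conditions $p_\mu\ge0$ read
\begin{equation}
\boxed{\;|2h_1^u-h_1^d|\le 2q_+^u-q_+^d\,,\qquad
2g_1^u-g_1^d\le2q^u-q^d\,.\;}
\label{exact}
\end{equation}
The second inequality and the positivity of $2q_+^u-q_+^d$ are just
Nachtmann's bound $q^d\le2q^u$ for each helicity. The new element is the
bound on $h_1$.

Writing $2h_1^u=h_1^{2u-d}+h_1^d$ we recover (\ref{soffer}) for the $u$
quark. In the same way $2h_1^{u-d}=h_1^{2u-d}-h_1^d$ gives
\begin{equation}
|h_1^u-h_1^d|\le q_+^u\,,
\label{isovector}
\end{equation}
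whereas the Soffer inequality allows $q_+^u+q_+^d$ on the right. If $h_1^u$
and $h_1^d$ have opposite signs, as they do at large $N_c$, then
(\ref{exact}) becomes
\begin{equation}
|h_1^u|\le q_+^u-\tfrac12\,\bigl(q_+^d+|h_1^d|\bigr)\,.
\end{equation}
In this case the $u$ quark cannot saturate the Soffer bound.

In terms of isoscalar and isovector distributions (\ref{exact}) takes the
form
\begin{align}
2\,\Bigl|h_1^{u-d}+\bigl[\tfrac13h_1^{u+d}\bigr]\Bigr|
&\le\tfrac13q^{u+d}+g_1^{u-d}+\bigl[q^{u-d}+\tfrac13g_1^{u+d}\bigr]\,,
\nonumber\\
g_1^{u-d}&\le\tfrac13q^{u+d}+\bigl[q^{u-d}-\tfrac13g_1^{u+d}\bigr]\,.
\label{PPexact}
\end{align}
By (\ref{counting}) the terms in square brackets are suppressed by $1/N_c$.
Dropping them we obtain (\ref{PP}), and keeping them makes the inequalities
exact. The factor $1/3$ in (\ref{PP}) has been explained by superpositions of
baryons with different spins \cite{P02}. We see that isospin and the counting
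(\ref{counting}) are sufficient for it.

For antiquarks the isospin doublet is $(\bar d,-\bar u)$, so all our results
hold for them after the replacement $u\to\bar d$, $d\to\bar u$. Note also
that the decomposition (\ref{blocks}) does not depend on the spin structure
of ${\cal M}^f$. Hence the bounds of ref.~\cite{BBHM} on transverse momentum
dependent distributions are valid for the combination $2u-d$ as well.

The bounds (\ref{pd}) are preserved by the one-loop evolution to higher
scales at any $N_c$. The coefficients in $2u-d$ add up to one, so this
combination mixes with the gluon distributions $G$ and $\Delta G$ exactly as
a single flavour does. The transversity kernel is $P_T=P_{qq}-C_F(1-z)$
\cite{AM}, and for both $f=2u-d$ and $f=d$ we have
\begin{align}
\frac{2\pi}{\alpha_s}\frac{d\lambda^f_{0,3}}{d\ln Q^2}&=
P_T\otimes\lambda^f_{0,3}
+\tfrac12C_F(1-z)\otimes(\lambda^f_0+\lambda^f_3)+J_+\,,\nonumber\\
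\frac{2\pi}{\alpha_s}\frac{d\lambda^f_1}{d\ln Q^2}&=
P_{qq}\otimes\lambda^f_1+J_-\,.
\end{align}
Here $2J_\pm=z^2\otimes(G\pm\Delta G)+(1-z)^2\otimes(G\mp\Delta G)$ is
nonnegative for $|\Delta G|\le G$. All kernels are nonnegative for $z<1$, and
the virtual terms are diagonal. The stability proof of
refs.~\cite{Barone,BST} therefore applies without change.

\point{4}
At large $N_c$ the nucleon is the lowest member of a rotational band with
$S=T=\frac12,\frac32,\ldots$, and $\rho$ must be nonnegative on the whole
band. Its states are functions of an orientation matrix $R\in SU(2)$
\cite{ANW}. With $D^{ai}=\frac12\tr(\tau^aR\tau^iR^\dagger)$ one has
\begin{equation}
[S^i,D^{aj}]=i\epsilon^{ijk}D^{ak}\,,\qquad T^a=-D^{ai}S^i\,,\qquad
{\bf T}^2={\bf S}^2\,.
\label{rotor}
\end{equation}
In the $1/N_c$ expansion \cite{DJM} each operator $O[\Gamma]$ at fixed $N_cx$
is $N_c^2$ times a series in ${\bf S}/N_c$, whose coefficients are bounded
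functions of $R$ (see \cite{CJ} for the application to parton distributions).
We use this expansion in the following form:
\begin{equation}
\rho=A_0+\tfrac12\{B^i,S^i\}+Z\,,\qquad
A_0=O(N_c^2)\,,\quad B^i=O(N_c)\,,
\label{expansion}
\end{equation}
\begin{equation}
\|Z\|\le C(\ell+1)^2\quad\mbox{in the sectors with}\quad\ell\le\eta N_c\,.
\label{remainder}
\end{equation}
Here $A_0$ and $B^i$ are hermitean, isospin invariant $4\times4$ matrix
functions of $R$, and the positive constants $C$ and $\eta$ do not depend on
$N_c$. Eqs.~(\ref{expansion}) and (\ref{remainder}) are our only large $N_c$
assumption. The matrices $A_0$ and $B^i$ may contain corrections of any order
and origin, including meson loops.

Let us introduce the operators
\begin{equation}
t^i=\tau^aD^{ai}=R\tau^iR^\dagger\,,\qquad L^i=S^i-\tfrac12t^i\,.
\end{equation}
The $t^i$ obey the algebra of Pauli matrices, and (\ref{rotor}) gives
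$[S^i,t^j]=i\epsilon^{ijk}t^k$ and $t^iS^i=-\tau^aT^a$. It follows that
\begin{equation}
[L^i,t^j]=0\,,\qquad[L^i,L^j]=i\epsilon^{ijk}L^k\,,\qquad
{\bf L}^2=({\bf T}+\tfrac12\boldsymbol\tau)^2=\ell(\ell+1)\,.
\end{equation}
At a fixed projection of the total isospin, the sector $\ell$ contains the
baryons with $S=\ell\pm\frac12$ and has dimension $4(2\ell+1)$. It is thus
the space of three independent angular momenta $\boldsymbol\sigma/2$,
${\bf t}/2$ and ${\bf L}$. For $\ell=0$ we have
${\bf t}=\boldsymbol\sigma_N$.

An isospin invariant matrix function satisfies $F(R)=RF(1)R^\dagger$, so it
depends on $R$ and $\tau^a$ only through $t^i$. Substituting
${\bf S}={\bf L}+{\bf t}/2$ into (\ref{expansion}) we arrive at
\begin{equation}
\rho=A+B^iL^i+Z\,,\qquad A=A_0+\tfrac14\{B^i,t^i\}\,.
\label{rhoL}
\end{equation}
The matrices $A$ and $B^i$ act only on the spins $\boldsymbol\sigma$ and
${\bf t}$, and they are the same in all sectors $\ell$.

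\point{5}
We now extract the consequences of (\ref{rhoL}) for the nucleon. Put
\begin{equation}
{\bf K}=\tfrac12(\boldsymbol\sigma+{\bf t})\,,\qquad
{\bf j}={\bf K}+{\bf L}=\tfrac12\boldsymbol\sigma+{\bf S}\,.
\end{equation}
The sector $\ell$ contains one multiplet with $j=\ell+1$ and, if $\ell\ge1$,
one multiplet with $j=\ell-1$. They consist of baryons with
$S=\ell+\frac12$ and $S=\ell-\frac12$ respectively. Both have $K=1$, and
${\bf K}\cdot{\bf L}$ takes on them the values $\kappa=\ell$ and
$\kappa=-\ell-1$. We label these multiplets by the integer $\kappa\ne-1$ and
denote the projectors onto them by ${\cal P}_\kappa$. Since $\rho\ge0$, for
each $\mu$ (no sum)
\begin{equation}
m_\mu(\kappa)\equiv
\frac{\tr\,({\cal P}_\kappa\,\sigma^\mu\rho\,\sigma^\mu)}
{\tr{\cal P}_\kappa}\ge0\,.
\label{m}
\end{equation}

The projector ${\cal P}_\kappa$ commutes with the rotations generated by
${\bf j}$. Under the trace we may therefore average $\sigma^\mu\rho\sigma^\mu$
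over these rotations, although $\rho$ itself is not invariant. By the
Wigner--Eckart theorem the averages of the first two terms of (\ref{rhoL}),
restricted to $K=1$, are $a_\mu$ and $b_\mu{\bf K}\cdot{\bf L}$. The numbers
\begin{equation}
a_\mu=\tfrac13\tr_{K=1}(\sigma^\mu A\sigma^\mu)\,,\qquad
b_\mu=\tfrac16\tr_{K=1}(K^i\sigma^\mu B^i\sigma^\mu)
\end{equation}
do not depend on $\ell$. Thus
\begin{equation}
m_\mu(\kappa)=a_\mu+b_\mu\kappa+z_\mu(\kappa)\,,\qquad
|z_\mu(\kappa)|\le C(\ell+1)^2\,.
\label{linear}
\end{equation}

Two of the multiplets involve only the nucleon. The multiplet $\kappa=0$ has
$\ell=0$ and is spanned by $e_1,e_2,e_3$. Up to phases, $\sigma^\mu$ maps
these vectors to the three $e_\nu$ with $\nu\ne\mu$. The multiplet
$\kappa=-2$ has $\ell=1$ and consists of the spin singlet, which $\sigma^\mu$
maps to $e_\mu$. From (\ref{blocks}) we obtain the exact equalities
\begin{equation}
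m_\mu(0)=\hat p_\mu\equiv\tfrac13\sum_{\nu\ne\mu}p_\nu\,,\qquad
m_\mu(-2)=d_\mu\,.
\label{values}
\end{equation}

The next step is a discrete version of the familiar estimate for the slope of
a nonnegative function with a bounded second derivative \cite{Glaeser}. Take
an integer $n$ with $2\le n\le\eta N_c$. The conditions $m_\mu(\pm n)\ge0$,
together with $a_\mu\le\hat p_\mu+C$, give
\begin{equation}
n|b_\mu|\le a_\mu+C(n+1)^2\le\hat p_\mu+\tfrac52\,Cn^2\,.
\end{equation}
We choose $n=2+\lfloor\varepsilon\sqrt{\hat p_\mu}\rfloor$. Since
$\hat p_\mu=O(N_c^2)$, a small enough constant $\varepsilon>0$ ensures that
$n\le\eta N_c$ at large $N_c$. Then
\begin{equation}
|b_\mu|\le\Bigl(\frac1\varepsilon+\frac52\,C\varepsilon\Bigr)
\sqrt{\hat p_\mu}+5C\,.
\end{equation}
By (\ref{linear}) and (\ref{values}), $|d_\mu-\hat p_\mu|\le2|b_\mu|+5C$.
Hence
\begin{equation}
|d_\mu-\hat p_\mu|\le C_1\bigl(\sqrt{\hat p_\mu}+1\bigr)
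\label{difference}
\end{equation}
with $C_1$ independent of $N_c$. The quantity
$|\sqrt{d_\mu}-\sqrt{\hat p_\mu}|$ is at most
$|d_\mu-\hat p_\mu|/\sqrt{\hat p_\mu}\le2C_1$ if $\hat p_\mu\ge1$, and at
most $|d_\mu-\hat p_\mu|^{1/2}\le\sqrt{2C_1}$ otherwise. We conclude that
\begin{equation}
\boxed{\;\sqrt{d_\mu}-\sqrt{\hat p_\mu}=O(N_c^0)\,,\qquad\mu=0,1,2,3\,.\;}
\label{main}
\end{equation}
Each square root separately is in general of order $N_c$.

For $\mu=0$ we have
\begin{align}
\hat p_0&=q^{2u-d}-\tfrac13\bigl(g_1^{2u-d}+2h_1^{2u-d}\bigr)\,,\nonumber\\
d_0-\hat p_0&=\tfrac23\bigl(2h_1^{u+d}+g_1^{u+d}-3q^{u-d}\bigr)\,,
\end{align}
so that (\ref{difference}) is a statement about the isoscalar transversity:
\begin{equation}
h_1^{u+d}=\tfrac32\,q^{u-d}-\tfrac12\,g_1^{u+d}
+O\bigl(\sqrt{\hat p_0}+1\bigr)\,.
\label{isoscalar}
\end{equation}
The case $\mu=3$ differs by $h_1\to-h_1$. The combination
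$\hat p_0=(2p_1+p_3)/3$ measures the deviation from the nonrelativistic
relations $h_1^{u-d}=g_1^{u-d}=\frac13q^{u+d}$, and its leading term vanishes
exactly when they hold. If $\hat p_0\sim N_c^2$, eq.~(\ref{isoscalar})
reproduces the counting (\ref{counting}). If $\hat p_0\ll N_c^2$, the error
is small compared with the natural size $N_c$ of the other terms. Then the
first correction to $h_1^u=-h_1^d$ is fixed by chiral-even distributions.

One also obtains bounds with explicit coefficients. At fixed $\kappa$,
eqs.~(\ref{linear}) and (\ref{values}) give
\begin{equation}
m_\mu(\kappa)=\hat p_\mu+\tfrac12\kappa\,(\hat p_\mu-d_\mu)+O(N_c^0)\,.
\end{equation}
This needs (\ref{remainder}) only for fixed $\ell$. The multiplets $\kappa=1$
and $\kappa=-3$ belong to the $\Delta$ resonance and yield
\begin{equation}
\tfrac13\,\hat p_\mu-O(N_c^0)\le d_\mu\le3\,\hat p_\mu+O(N_c^0)\,.
\label{delta}
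\end{equation}
For $\mu=0,3$ this means
\begin{align}
2|h_1^u|&\le3q^u-2q^d-g_1^u+O(N_c^0)\,,\nonumber\\
2|h_1^u+4h_1^d|&\le6q^d-3q^u+g_1^u+4g_1^d+O(N_c^0)\,.
\end{align}
The corrections are suppressed by $1/N_c^2$ relative to $q^{u+d}$, whereas in
(\ref{PP}) they are suppressed only by $1/N_c$. As a check, the second line
contains the combinations $2q^d-q^u$, $g_1^u+4g_1^d$ and $h_1^u+4h_1^d$,
which describe the $d$ quark in the $\Delta^{++}$ according to
ref.~\cite{CJ}. Positivity bounds for a spin-$3/2$ target taken by itself
were derived in ref.~\cite{Fu}.

\point{6}
Let us show that the conditions (\ref{pd}) and (\ref{main}) are complete.
Suppose that for each $N_c$ we are given six numbers $q^{u,d}$, $g_1^{u,d}$,
$h_1^{u,d}$ of order at most $N_c^2$ which obey these conditions. We shall
construct a nonnegative matrix $\rho$ on the whole band that satisfies
(\ref{expansion}) and (\ref{remainder}), has the required symmetries, and
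reproduces the six numbers exactly.

For $\nu\ne\mu$ define
\begin{equation}
c_{\mu\nu}=\sqrt{p_\nu\,d_\mu/\hat p_\mu}\quad\mbox{if }\hat p_\mu>0\,,
\qquad
c_{\mu\nu}=\sqrt{d_\mu}\quad\mbox{if }\hat p_\mu=0\,.
\end{equation}
Using $p_\nu\le3\hat p_\mu$ and (\ref{main}) we find in both cases
\begin{equation}
\tfrac13\sum_{\nu\ne\mu}c_{\mu\nu}^2=d_\mu\,,\qquad
|c_{\mu\nu}-\sqrt{p_\nu}|\le
\sqrt3\,\bigl|\sqrt{d_\mu}-\sqrt{\hat p_\mu}\bigr|=O(N_c^0)\,.
\label{c}
\end{equation}
In this section $e_\nu$ denotes the basis of section 3 built from the spins
$\boldsymbol\sigma$ and ${\bf t}$, and $\Pi_\nu$ is the projector onto
$e_\nu$. For given $\nu$ and $k$ there is exactly one $\mu$ with
$t^ke_\mu\propto e_\nu$. As $k$ runs over $1,2,3$, this $\mu$ runs over the
three values different from $\nu$. With this $\mu$ we set
\begin{equation}
y_{\nu k}=c_{\mu\nu}-\sqrt{p_\nu}\,,\qquad
w_{\nu k}=y_{\nu k}-\tfrac12\sum_{i=1}^3y_{\nu i}\,,
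\end{equation}
so that $\sum_{i\ne k}w_{\nu i}=-y_{\nu k}$ and $w_{\nu k}=O(N_c^0)$. Now
take
\begin{equation}
\rho'=V^\dagger V\,,\qquad
V=\sum_\nu\sqrt{p_\nu}\,\Pi_\nu+W\,,\qquad
W=\sum_{\nu,i}w_{\nu i}\,\Pi_\nu\,t^iL^i\,.
\label{construction}
\end{equation}
This matrix is nonnegative and isospin invariant. It has the form
(\ref{rhoL}) with
\begin{equation}
A=\sum_\nu p_\nu\Pi_\nu\,,\qquad
B^i=\sum_\nu\sqrt{p_\nu}\,w_{\nu i}\,\{\Pi_\nu,t^i\}\,,\qquad
Z=W^\dagger W\,.
\end{equation}
Since $\|L^i\|=\ell$, the estimates (\ref{expansion}) and (\ref{remainder})
hold. Moreover, $\rho'/N_c^2$ is a quadratic polynomial in ${\bf S}/N_c$ with
bounded coefficients, so it conforms to the $1/N_c$ expansion in every order.

Next we compute the nucleon block. For $\ell=0$ we have $W=0$ and
$\rho'={\cal M}^{2u-d}$. For $\ell=1$ we use the cartesian basis,
$L^i\ket{m}=i\epsilon^{imk}\ket{k}$. The nucleon states are those in which
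${\bf t}/2$ and ${\bf L}$ are coupled to $S=\frac12$, and the vector $e_\mu$
of section 3 is represented by
\begin{equation}
n_\mu=\frac1{\sqrt3}\sum_kt^ke_\mu\otimes\ket{k}\,.
\end{equation}
From $t^it^m=i\epsilon^{imk}t^k$ for $m\ne i$ we obtain, with no sum over $i$,
\begin{equation}
t^iL^i\,n_\mu=-\frac1{\sqrt3}\sum_{k\ne i}t^ke_\mu\otimes\ket{k}\,.
\end{equation}
Consequently $V$ multiplies the $k$-th term of $n_\mu$ by
$\sqrt{p_\nu}-\sum_{i\ne k}w_{\nu i}=c_{\mu\nu}$, where
$e_\nu\propto t^ke_\mu$. The vectors $Vn_\mu$ are mutually orthogonal, and by
(\ref{c}) their squared norms are $d_\mu$. So the nucleon block at $\ell=1$
is ${\cal M}^d$, as required by (\ref{blocks}).

It remains to check the space-time symmetries. The reflection in the $(1,3)$
plane acts on $\boldsymbol\sigma$, ${\bf t}$, ${\bf L}$ as the rotation by
$\pi$ around the second axis. The product of parity and time reversal acts as
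the antiunitary reversal of these three vectors. Both leave $V$ invariant,
since $V$ is built from $\sigma^it^i$ and $t^iL^i$ (no sums) with real
coefficients. Finally, let $\rho$ be the average of $\rho'$ over rotations
around the third axis. The averaging preserves positivity, the discrete
symmetries and all the estimates. It does not change the nucleon block, which
is already axially symmetric. This completes the construction.

Thus positivity, isospin, the space-time symmetries and the $1/N_c$ expansion
imply no constraints on the nucleon distributions at a given $x$ other than
(\ref{pd}) and (\ref{main}). In particular $d_0=(\sqrt{\hat p_0}+1)^2$ is
allowed, so the error estimate in (\ref{isoscalar}) cannot be improved.

\point{7}
Let us compare these results with the chiral quark-soliton model. Let $h(k)$
and $j(k)$ be the upper and lower radial wave functions of the discrete level
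in momentum space, normalized as in ref.~\cite{PP96}. With
$v=xM_N-E_{\rm lev}$ we put
\begin{align}
\varphi(x)&=M_N\int_{|v|}^\infty\frac{dk}{2k}
\Bigl[h(k)-\frac vk\,j(k)\Bigr]^2\,,\nonumber\\
\omega(x)&=M_N\int_{|v|}^\infty\frac{dk}{2k}
\Bigl(1-\frac{v^2}{k^2}\Bigr)j^2(k)\,.
\end{align}
The leading order level contributions found in refs.~\cite{PP96,DPPPW} are
\begin{equation}
q^{u+d}=N_c(\varphi+\omega)\,,\qquad
g_1^{u-d}=\tfrac13N_c(\varphi-\omega)\,,\qquad
h_1^{u-d}=\tfrac13N_c\,\varphi\,.
\label{level}
\end{equation}
They correspond to $(p_0,p_1,p_2,p_3)=N_c(2\varphi,\omega,\omega,0)$. The
quantity $\hat p_0=\frac23N_c\omega$, which controls the error in
(\ref{isoscalar}), involves only the lower component of the wave function.

The zero of $p_3$ survives all $1/N_c$ corrections. Indeed, for $\ell=0$ the
removal of a quark from the level leaves the soliton with $N_c-1$ valence
quarks in its lowest rotational state, which has spin zero and definite
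parity. Beyond the leading order we define the level contribution to $2u-d$
as the contribution of this state $X$ to the sum (\ref{gram}). The amplitudes
for producing $X$ from $e_0$ and from $e_3$ carry no angular momentum along
the third axis, so they do not depend on the direction of the transverse
momentum of $X$. But $e_0$ and $e_3$ have opposite signs under the reflection
in the $(1,3)$ plane. Hence one of the two amplitudes vanishes identically,
and (\ref{level}) shows that it is the one for $e_3$. The same mechanism is
known from scalar diquark models \cite{AM}. For the level contribution we
obtain, to all orders in $1/N_c$,
\begin{equation}
2h_1^u-h_1^d=2q_+^u-q_+^d\,.
\label{saturation}
\end{equation}

A simple illustration is provided by $N_c$ quarks on the level, projected
exactly onto $S=T=\frac12$, with the recoil and the continuum neglected. In
the symmetric spin-isospin state the sums of $\sigma^3$, $\tau^3$ and
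$\sigma^3\tau^3$ over the quarks have the expectation values $1$, $1$ and
$(N_c+2)/3$ \cite{KP}. Thus $N_c$ is replaced by $N_c+2$ in the last two
formulae (\ref{level}), while $q^{u-d}=\varphi+\omega$,
$g_1^{u+d}=\varphi-\omega$ and $h_1^{u+d}=\varphi$. This gives
\begin{equation}
(p_0,p_1,p_2,p_3)=(N_c+3)\,(2\varphi,\omega,\omega,0)\,,\qquad
d_\mu=\frac{N_c-1}{N_c+3}\,\hat p_\mu\,,
\end{equation}
in agreement with (\ref{pd}), (\ref{main}) and (\ref{saturation}). In this
example the new bound on $h_1$ is saturated at every $N_c$, whereas
\begin{align}
q^u+g_1^u-2|h_1^u|&=\tfrac13(N_c-1)(\varphi+\omega)\,,\nonumber\\
\tfrac13q^{u+d}+g_1^{u-d}-2|h_1^{u-d}|&=-\tfrac23(\varphi+\omega)\,.
\end{align}
So the Soffer bound for the $u$ quark is not reached, and the leading order
bound (\ref{PP}) is violated. For $\omega=0$ and $N_c=3$ the second
inequality (\ref{PPexact}) is saturated as well, at $g_1^{u-d}/q^{u+d}=5/9$.
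The correction terms in (\ref{PPexact}) therefore have the size needed to
account for the value $0.6$ quoted in section 1.

Our results constrain the $1/N_c$ corrections to $h_1$ but do not replace
their dynamical calculation. The constant implicit in (\ref{main}) depends on
the dynamics, and at $N_c=3$ the terms neglected in (\ref{delta}) need not be
small. For example, without these terms the lower bound in (\ref{delta}),
summed over $\mu$, would give $q^u\le2q^d$, which fails at large $x$. The
inequalities (\ref{exact}) and (\ref{isovector}) involve no expansion. Up to
isospin breaking, they can be imposed on models and fits wherever the Soffer
inequality is imposed now.

\end{document}
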